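\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cH{{\mathcal H}}
\def\cY{{\mathcal Y}}
\def\cT{{\mathcal T}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}

\title[Inverse transport for stationary Fokker-Planck]{Inverse transport for stationary Fokker-Planck with a single illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Transport with highly forward-peaked scattering is governed by a stationary Fokker-Planck equation. We prove that backscattered radiation determines piecewise analytic diffusion and absorption coefficients in a half-space, together with their unknown smooth interfaces. One generic illumination of an arbitrarily small boundary patch suffices in dimension $n\geq3$, and two suffice when $n=2$. We also show that an arbitrarily small detector placed away from a generic narrow beam determines both the medium and the beam. The proofs rest on the analyticity of solutions and on a compatibility relation that an interface imposes at grazing directions.
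\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse problem for the stationary {\em Fokker-Planck equation} in the half-space $\Omega=\{x=(x',x^n)\in\RR^n:x^n>0\}$, $n\geq2$,
\begin{equation}\label{FP}
Pu:=-\sigma(x)\Delta_\theta u+\theta\cdot\nabla_xu+\lambda(x)u=0,\qquad (x,\theta)\in Q:=\Omega\times\SS,
\end{equation}
where $\SS=\SS^{n-1}$ and $\Delta_\theta$ is its Laplace-Beltrami operator. A {\em medium} is a pair $(\sigma,\lambda)$ of bounded measurable functions that are bounded below by positive constants. They describe angular diffusion and absorption. The incoming and outgoing parts of the boundary are
\[
\Gamma_-=\{x^n=0,\ \theta_n>0\},\qquad \Gamma_+=\{x^n=0,\ \theta_n<0\}.
\]
An illumination $g\in C_c^\infty(\partial\Omega\times\SS)$ produces a unique solution $u_g$ with $u_g=g$ on $\Gamma_-$. The map $g\mapsto u_g|_{\Gamma_+}$ is the {\em albedo operator}.

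Bal and Palacios \cite{BP1} proved that, for small $\sigma$, narrow beam solutions of \eqref{FP} are close to Fermi pencil-beams. In \cite{BP2} they used this approximation to locate a laser in a homogeneous medium from off-axis measurements. They also pointed out there that the recovery of the coefficients of Fokker-Planck models from boundary measurements is open. We address both questions for the exact equation \eqref{FP}, in heterogeneous media and with no smallness assumption.

For the linear Boltzmann equation, the coefficients are read from the ballistic and single scattering singularities of the albedo operator \cite{CS,B}. This method deteriorates in the forward-peaked limit \cite{CLW}. For \eqref{FP} it is not available, since the operator is hypoelliptic where the coefficients are smooth and no singularity travels through the medium. In this respect the problem resembles Calder\'on's. There, piecewise analytic conductivities and unknown inclusions were determined from infinitely many measurements by Kohn and Vogelius \cite{KV} and by Isakov \cite{I}. The classical single measurement results require special shapes, such as convex polygons \cite{FI}. See \cite{APSS,R} for recent work on random measurements. We know of no published uniqueness theorem for \eqref{FP}.

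We consider the following class of media.

\begin{definition}\label{def:pa}
A medium is {\em piecewise analytic} if there is a closed set $N\subset\bar\Omega$, of zero $(n-1)$-dimensional Hausdorff measure, such that every $x_0\in\bar\Omega\setminus N$ has a connected neighborhood $U$ in $\RR^n$ of one of two types.
\begin{itemize}
\item[(i)] On $U\cap\Omega$, $\sigma$ and $\lambda$ agree with functions analytic in $U$. We then call $x_0$ {\em regular}.
\item[(ii)] $U\subset\Omega$ is divided into two connected sides by a $C^\infty$ hypersurface through $x_0$. On each side, $\sigma$ and $\lambda$ agree with functions analytic in $U$.
\end{itemize}
The points of $\Omega\setminus N$ that are not regular form a smooth hypersurface $\cS$, the {\em interface}.
\end{definition}

This includes layered media, polyhedral partitions, and nested inclusions of arbitrary smooth shape. Nothing about $\cS$ or $N$ is assumed known.

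Our illuminations are generic in the following sense. Fix a nonempty open set $\Gamma_s\Subset\Gamma_-$, which may be arbitrarily narrow in position and direction. Fix nonnegative $g_j\in C_c^\infty(\Gamma_s)$, $j\geq1$, with $\|g_j\|_{C^j}\leq2^{-j}$ and with dense span in $L^2(\Gamma_s)$. Fix also a nonnegative $g_0\in C_c^\infty(\partial\Omega)$, independent of $\theta$, and set
\begin{equation}\label{g}
g=g_0+\sum_{j\geq1}\omega_jg_j,\qquad \omega_j\ \text{independent and uniform on }[0,1].
\end{equation}
An {\em experiment} consists of one such illumination if $n\geq3$, and of two independent ones if $n=2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Sigma\subset\partial\Omega$ be open. Assume that $g_0\not\equiv0$ is supported in $\Sigma$ and that $\Gamma_s\Subset\Sigma\times\SS$. Let $(\sigma_1,\lambda_1)$ be piecewise analytic. Then almost every experiment has this property: any piecewise analytic medium $(\sigma_2,\lambda_2)$ that produces the same outgoing radiance on $\Gamma_+\cap(\Sigma\times\SS)$ equals $(\sigma_1,\lambda_1)$ almost everywhere in $\Omega$.
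\end{theorem}

The exceptional null set depends on the true medium, but not on the competitor. In particular, we obtain the analogue of the Kohn-Vogelius theorem.

\begin{cor}
For $n\geq2$, the albedo operator with sources and measurements on any nonempty open subset of $\partial\Omega$ determines a piecewise analytic medium.
\end{cor}

The second result concerns a narrow beam observed by a detector inside the medium. The detector may have an arbitrarily small size and field of view, and the observer does not need to know the beam.

\begin{theorem}\label{thm:offaxis}
Let $(\sigma_i,\lambda_i)$, $i=1,2$, be piecewise analytic, with associated operators $P_i$.
\begin{itemize}
\item[(a)] Take $g_0=0$. For almost every experiment, outside a null set that does not depend on the second medium, the following holds. Suppose that each solution $u_1=u_g$ of the experiment in the first medium agrees, on a fixed nonempty open subset of $Q$, with some solution $u_2$ of $P_2u_2=0$ in $Q$. Then the media coincide and $u_2=u_1$ in $Q$. In particular, $g$ is determined.
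\item[(b)] If $\sigma_1=\sigma_2$, the same conclusion holds for all $n\geq2$ with any single solution $u_1\geq0$, $u_1\not\equiv0$, of $P_1u_1=0$ in $Q$.
\end{itemize}
\end{theorem}

Some condition on the illumination is needed to recover $\sigma$. If $\lambda=\sigma=\sigma(x^n)$, then solutions independent of $x'$ depend on $\sigma$ only through the optical depth $\int_0^{x^n}\sigma$, and their boundary values do not see $\sigma$.

The proofs have two main ingredients. The first is that solutions defined for all directions $\theta$ are analytic wherever the coefficients are, although every spatial hypersurface is characteristic for $P$. We prove this with the parameter trick of Masuda and Angenent \cite{M,An}, applied to diffeomorphisms of $\Omega$ lifted to $Q$. Such lifts are commonly used to flatten boundaries in kinetic theory \cite{Si,Z,RW}. For related global analyticity results on tori, see \cite{CH}.

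The second ingredient is that an interface scatters at grazing directions. Suppose that two solutions agree on one side of a hypersurface, while the coefficients differ to finite order on the other side. We show that the solution must then satisfy
\begin{equation}\label{rel}
\alpha(x)\,\theta\cdot\nabla_xu+\beta(x)\,u=0\qquad\text{for all $\theta$ tangent to the hypersurface,}
\end{equation}
with $(\alpha,\beta)\not\equiv0$. A generic solution satisfies \eqref{rel} on no hypersurface. The grazing set thus plays the part that corners play in acoustic scattering \cite{BPS}, except that every smooth interface has one. Singular behavior at the grazing set of a physical boundary is studied in \cite{RW,KW}.

We do not settle the problem for general smooth coefficients, and we prove no stability estimate. The relation \eqref{rel} needs only smoothness. Analyticity is used for unique continuation and to exclude differences that vanish to infinite order.

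Section \ref{sec:forward} treats well-posedness, analyticity and Runge approximation. Section \ref{sec:interface} proves \eqref{rel}. Section \ref{sec:generic} shows that generic solutions violate it, and Section \ref{sec:proofs} proves the theorems. An estimate for a model operator is deferred to Appendix \ref{app}.

\section{Wellposedness, analyticity and unique continuation}\label{sec:forward}

We begin with the $L^2$ theory, which is all that is needed to deform the equation and obtain analyticity. Unique continuation and Runge approximation then follow.

\subsection{$L^2$ theory}
Write $T=\theta\cdot\nabla_x$ and
\[
\cH=L^2(\Omega;H^1(\SS)),\qquad \cY=\{u\in\cH:Tu\in\cH'\}.
\]
A {\em solution in} an open set $D\subset\Omega$ is a distributional solution on $D\times\SS$ that belongs to $L^2_{loc}(D;H^1(\SS))$.

The space $C_c^\infty(\bar Q)$ is dense in $\cY$: translate, mollify and truncate in $x$, and then regularize in $\theta$. For smooth $u$ we have $\int_{\partial Q}\theta_n^2u^2=-2\langle Tu,\theta_nu\rangle$. Hence the trace $\theta_nu\in L^2(\partial Q)$ is defined and continuous on $\cY$, and
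\begin{equation}\label{green}
\langle Tu,\varphi\rangle+\int_Qu\,T\varphi=-\int_{\partial Q}\theta_nu\varphi,\qquad u\in\cY,\ \varphi\in C_c^\infty(\bar Q).
\end{equation}
This weak trace is enough for us; see \cite{NV} for the sharp theory. Let $\cY_0$ be the subspace of $\cY$ with zero trace on $\Gamma_-$.

We use Lions' theorem \cite{L} in the following form. Let $F$ be a subspace of a Hilbert space $H$. Let $\mathfrak a$ be bilinear on $H\times F$, continuous in its first argument, with $\mathfrak a(\varphi,\varphi)\geq c\|\varphi\|_H^2$ on $F$. Then for each $f\in H'$ there is $u\in H$ with $\mathfrak a(u,\cdot)=f$ on $F$ and $\|u\|\leq\|f\|/c$. The next lemma is a variant of results in \cite[Section 2]{BP1}.

\begin{lemma}\label{lem:wp}
For every medium, $P:\cY_0\to\cH'$ is an isomorphism. If $u\in\cY$, $Pu=0$ and $u\geq0$ on $\Gamma_-$, then $u\geq0$.
\end{lemma}

\begin{proof}
Apply Lions' theorem to $\int(\sigma\nabla_\theta u\cdot\nabla_\theta\varphi-uT\varphi+\lambda u\varphi)$, with $\varphi\in C_c^\infty(\bar Q)$ vanishing on $\Gamma_+$. We obtain $u\in\cH$ with $Pu=f$. The equation gives $u\in\cY$, and \eqref{green} gives $u\in\cY_0$.

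For the second statement, take a convex $G\in C^2(\RR)$ with $G',G''$ bounded, $G=0$ on $[0,\infty)$ and $G>0$ elsewhere. For a smooth compactly supported $\chi(x)\geq0$, density gives
\[
\langle Tu,\chi G'(u)\rangle=-\int_QG(u)T\chi-\int_{\partial Q}\theta_n\chi G(u)\geq-\int_QG(u)T\chi .
\]
The boundary term passes to the limit because $G$ is Lipschitz. The equation now yields $\int\chi\lambda uG'(u)\leq\int G(u)T\chi$. Since $G(u)\in L^1$, letting $\chi\to1$ gives $u\geq0$. Applied to $\pm u$, this also proves injectivity.
\end{proof}

We set $u_g=\tilde g-P^{-1}P\tilde g$, where $\tilde g\in C_c^\infty(\bar Q)$ extends $g$. If $Pu=f$ near the support of a cutoff $\chi(x)$, and $u$ has zero incoming trace there in case this support meets $\partial\Omega$, then
\begin{equation}\label{loc}
\chi u=P^{-1}\big(\chi f+(T\chi)u\big).
\end{equation}

\subsection{Deformations and analyticity}
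Let $\Phi_t$, for small $t\in\RR^d$, be a smooth family of diffeomorphisms of $\bar\Omega$. Assume that $\Phi_0$ is the identity and that $\Phi_t$ is the identity outside a fixed compact set. The {\em lift} of $\Phi_t$ is
\[
\hat\Phi_t(x,\theta)=\big(\Phi_t(x),\,M_t\theta/|M_t\theta|\big),\qquad M_t=D\Phi_t(x).
\]

\begin{lemma}\label{lem:def}
Let $u\in\cY_0$ and $Pu=f\in L^2(Q)$. Suppose that the maps $t\mapsto(\sigma,\lambda)\circ\Phi_t\in L^\infty$ and $t\mapsto f\circ\hat\Phi_t\in L^2$ are smooth. Then $t\mapsto u\circ\hat\Phi_t\in\cY_0$ is smooth near $0$, and its derivatives at $0$ are bounded linearly by those of $f\circ\hat\Phi_t$. If the two given maps are analytic and $\Phi_t$ is affine in $t$, then $t\mapsto u\circ\hat\Phi_t$ is analytic.
\end{lemma}

\begin{proof}
Let $u_t=u\circ\hat\Phi_t$. By the chain rule,
\[
Tu_t=|M_t\theta|\,(Tu)\circ\hat\Phi_t+V_t\cdot\nabla_\theta u_t,\qquad (\Delta_\theta u)\circ\hat\Phi_t=\Delta_tu_t .
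\]
Here $V_t$ is tangent to $\SS$, and $\Delta_t$ is the Laplacian of the metric on $\SS$ pulled back by $\theta\mapsto M_t\theta/|M_t\theta|$. Their coefficients are analytic functions of $(\theta,D\Phi_t,D^2\Phi_t)$. The lift preserves $\Gamma_\pm$, so $u_t\in\cY_0$, and
\[
(T+B_t)u_t=|M_t\theta|\,f\circ\hat\Phi_t,\qquad B_t=-V_t\cdot\nabla_\theta+|M_t\theta|\big(\lambda\circ\Phi_t-(\sigma\circ\Phi_t)\Delta_t\big).
\]
The operator $B_t$ contains no $x$-derivative. Thus $t\mapsto B_t\in\mathcal L(\cH,\cH')$ is smooth, respectively analytic. Since $T+B_0=P$ is invertible, the same holds for $t\mapsto(T+B_t)^{-1}$.
\end{proof}

To use the lemma for a local solution, apply it to \eqref{loc} with $\chi=1$ near the set on which $\Phi_t$ is not the identity. The term $(T\chi)u$ is then invariant under $\hat\Phi_t$.

\begin{prop}\label{prop:an}
Let $B$ be a ball in which $\sigma$ and $\lambda$ are analytic and positive.
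\begin{itemize}
\item[(i)] Every solution of $Pu=0$ in $B$ is real analytic on $B\times\SS$.
\item[(ii)] If $B$ is centered on $\partial\Omega$, and $u\in\cY$ solves $Pu=0$ in $B\cap\Omega$ with zero trace on $\Gamma_-$ over $B$, then its trace on $\Gamma_+$ is real analytic over $B$.
\end{itemize}
\end{prop}

\begin{proof}
(i) After shrinking and translating $B$, and changing the coefficients outside it, we may assume that $B\Subset\Omega$ and that $(\sigma,\lambda)$ is a medium. Fix $q_0=(x_0,\theta_0)\in B\times\SS$. Take $\chi_0=1$ near $x_0$, with small support, and
\[
\Phi_t(x)=x+\chi_0(x)\big(e+E(x-x_0)\big),\qquad t=(e,E)\in\RR^n\times\RR^{n\times n}.
\]
By Lemma \ref{lem:def}, near $q_0$ we have $u\circ\hat\Phi_t=\sum_\mu t^\mu u_\mu$, with $\sum\delta^{|\mu|}\|u_\mu\|_{L^2}<\infty$ for some $\delta>0$. By Fubini's theorem, for almost every $q$ the function $t\mapsto u(\hat\Phi_t(q))$ agrees almost everywhere on $|t|<\delta$ with an analytic function. Choose such a $q$ close to $q_0$. Then $t\mapsto\hat\Phi_t(q)$ is an analytic submersion near $t=0$, and it takes the value $q_0$ at a small $t$. Hence $u$ agrees almost everywhere near $q_0$ with an analytic function.

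(ii) Use the same argument for the trace, with $x_0\in\partial\Omega$, $e_n=0$ and $E_{nj}=0$ for $j<n$. These maps preserve $\bar\Omega$. For $q\in\Gamma_+$ near $q_0$, the map $t\mapsto\hat\Phi_t(q)$ is a submersion into $\Gamma_+$ because $\theta_n\neq0$.
\end{proof}

By \eqref{loc} and the closed graph theorem, in case (i) all derivatives of $u$ on compact subsets are bounded by $C\|u\|_{L^2(B\times\SS)}$.

\subsection{Unique continuation and Runge approximation}
In this subsection the medium is piecewise analytic. We use the standard fact that a closed set of zero $(n-1)$-dimensional measure does not disconnect a connected open subset of $\RR^n$.

\begin{cor}\label{cor:ucp}
{\rm(i)} Let $D\subset\Omega$ be open and connected. A solution of $Pu=0$ in $D$ that vanishes on a nonempty open subset of $D\times\SS$ is zero.

{\rm(ii)} In Proposition \ref{prop:an}{\rm(ii)}, suppose also that the trace vanishes on a nonempty open subset of $\Gamma_+$ over $B$. Then $u=0$ in $(B\cap\Omega)\times\SS$.
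\end{cor}

\begin{proof}
(i) Let $Z$ be the set of points of $D\setminus N$ near which $u=0$ for all $\theta$. It is open. By Proposition \ref{prop:an}, it is nonempty and contains every regular point of its closure. Let $x_0\in\bar Z\cap\cS\cap D$. Then $u$ vanishes on one side of $\cS$ near $x_0$. So $u$ also solves, in a full neighborhood of $x_0$, the equation whose coefficients are continued analytically from the other side. It is therefore analytic there, and $x_0\in Z$. Hence $Z=D\setminus N$.

(ii) By analyticity the whole trace vanishes over $B$. By \eqref{green}, the extension of $u$ by zero is a solution in $B$, and Proposition \ref{prop:an}(i) applies.
\end{proof}

\begin{lemma}\label{lem:runge}
Let $B\Subset\Omega$ be a ball, and let $f\in L^2(Q)$ vanish on $B\times\SS$. Then the restriction of $P^{-1}f$ lies in the closed span of $\{u_{g_j}\}_{j\geq1}$ in $L^2(B\times\SS)$.
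\end{lemma}

\begin{proof}
Let $F\in L^2(B\times\SS)$ be orthogonal to every $u_{g_j}$. Define $w\in\cH$ by $\langle w,f'\rangle=\int F\,P^{-1}f'$ for $f'\in\cH'$. Take $f'=P\varphi$, with $\varphi$ smooth and zero on $\Gamma_-$, and use \eqref{green}. This shows that $w\in\cY$, that $(-\sigma\Delta_\theta-T+\lambda)w=F$, and that $w=0$ on $\Gamma_+$. Again by \eqref{green},
\[
0=\int Fu_{g_j}=\int F\tilde g_j-\langle w,P\tilde g_j\rangle=\int_{\Gamma_-}\theta_nwg_j .
\]
So $w=0$ on $\Gamma_s$. Part of $\Gamma_s$ lies over regular points, and $w(x,-\theta)$ solves \eqref{FP} in the connected set $\Omega\setminus\bar B$. Corollary \ref{cor:ucp} gives $w=0$ there. Hence $\int FP^{-1}f=\int wf=0$.
\end{proof}

\section{Fokker-Planck near an interface}\label{sec:interface}

This section proves \eqref{rel}. Solutions are singular at the grazing directions of an interface, so we must first give a meaning to the two terms of \eqref{rel}. We show that solutions are smooth along the grazing set, which reduces the analysis to two transversal variables.

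\subsection{Grazing coordinates}
Let $S$ be a smooth hypersurface and $x_0\in S$. A function is {\em piecewise smooth} if it is smooth up to $S$ on each side. We treat two cases together. In the {\em interior case}, $x_0\in\Omega$ and the medium is piecewise smooth near $x_0$. In the {\em boundary case}, $S=\partial\Omega$ and $x_0$ is regular.

Choose smooth coordinates $(z,y)\in\RR^{n-1}\times\RR$ near $x_0$ with $S=\{y=0\}$. In the boundary case we take $y=x^n$ and $z$ Cartesian. For directions with $dz_1(\theta)>0$, write
\[
\big(dz(\theta),dy(\theta)\big)=b^{-1}(1,p,v),\qquad b>0,\quad p\in\RR^{n-2},\quad v\in\RR .
\]
We call $(y,v,m)$, with $m=(z,p)$, a {\em chart}. These are the beam coordinates of \cite{BP1}, adapted to $S$. The grazing set is $\{y=v=0\}$, and each of its points lies in some chart. We have
\[
bT=v\partial_y+\cT,\qquad b\Delta_\theta=A(m)\partial_v^2+\cD,\qquad A>0 .
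\]
Here $\cT$ is a smooth vector field in $(v,m)$. The operator $\cD$ is smooth, of second order in $(v,p)$, and its $\partial_v^2$ coefficient vanishes at $y=v=0$. The equation $Pu=f$ becomes
\begin{equation}\label{chart}
v\partial_yu-\sigma A\,\partial_v^2u+\cT u-\sigma\cD u+\lambda bu=bf .
\end{equation}
We rewrite it as $Lu=Ru+bf$, where
\[
L=v\partial_y-a\,\partial_v^2,\qquad a=A(m)\,\sigma(z,0^\pm)\quad\text{for }\pm y>0 .
\]

We give $y$ weight $3$ and $v$ weight $1$. Let $I=(-1,1)$ and $j\in\{-1,0,1\}$. For a function or distribution $U(y,v)$, we write $U\in O_j(\gamma)$ if
\[
\|U(r^3\,\cdot\,,r\,\cdot)\|_{L^2(I;H^j(I))}=O(r^\gamma)\qquad\text{as }r\to0 .
\]
On $\{y>0\}$ we use the same notation, with $(0,1)$ as the first interval. Every $U\in L^2_yH^1_v$ lies in $O_1(-2)$. The derivative $\partial_v$ maps $O_j(\gamma)$ to $O_{j-1}(\gamma-1)$. Multiplication by a piecewise smooth function preserves $O_j(\gamma)$. Multiplication by $v$ or by $y$ raises $\gamma$ by $1$ or $3$, respectively.

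Fix $m$, and suppose that $\partial_m^\mu U\in O_1(\gamma)$ for all multi-indices $\mu$. These rules give
\begin{equation}\label{loss}
\partial_m^\mu(RU)\in O_{-1}(\gamma-1),\qquad \cT U,\ \cD U\in O_{-1}(\gamma-\iota),
\end{equation}
with $\iota=1$ in the interior case and $\iota=0$ in the boundary case. Indeed, in the boundary case $\cT=\partial_{z_1}+p\cdot\nabla_{(z_2,\dots,z_{n-1})}$, and $\cD$ is independent of $x$ and invariant under $v\mapsto-v$. So in $\cD$ the coefficient of $\partial_v^2$ is $O(v^2)$, and those of $\partial_v$ and $\partial_v\partial_p$ are $O(v)$.

\subsection{Expansion at the grazing set}
The following estimate for $L$, with $m$ fixed, is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:model}
Let $U\in L^2_yH^1_v$ near the origin, and let $LU\in O_{-1}(\gamma-2)$, where $\gamma$ is not a nonnegative integer.
\begin{itemize}
\item[(i)] There is a polynomial $\pi$ in $(ay,v)$, of weighted degree less than $\gamma$, such that $U-\pi\in O_1(\gamma)$.
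\item[(ii)] There is a universal $\gamma_0\in(0,\frac12]$ with the following property. If the hypotheses hold only on $\{y>0\}$, if $U=0$ on $\{y=0,\ v>0\}$, and if $\gamma\leq\gamma_0$, then $U\in O_1(\gamma)$.
\end{itemize}
The resulting bounds, including those on $\pi$, are linear in the assumed ones.
\end{lemma}

\begin{lemma}\label{lem:boot}
Let $U$ be smooth in $m$ with values in $L^2_yH^1_v$, and let $LU=RU+F$. Fix $m$, and assume that $\partial_m^\mu F\in O_{-1}(\gamma_*-2)$ for all $\mu$. Then the following hold for all $\mu$, with linear bounds.
\begin{itemize}
\item[(a)] If $\gamma_*=\frac32$, then $\partial_m^\mu U\in\operatorname{span}\{1,v\}+O_1(\frac32)$.
\item[(b)] If the hypotheses hold on $\{y>0\}$, $U=0$ on $\{y=0,\ v>0\}$, and $\gamma_*=\gamma_0$, then $\partial_m^\mu U\in O_1(\gamma_0)$.
\item[(c)] If $U=0$ for $y<0$ and $\gamma_*>0$ is not an integer, then $\partial_m^\mu U\in O_1(\gamma_*)$.
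\end{itemize}
\end{lemma}

\begin{proof}
Each conclusion holds with $-2$ in place of $\gamma_*$. We raise this exponent to $\gamma_*$ in finitely many steps of size at most $1$, avoiding the nonnegative integers. Assume the conclusion with exponent $\gamma$ for all $\mu$, and let $\gamma'\leq\gamma+1$ be the next exponent. Differentiating the equation gives
\[
L\partial_m^\mu U=\sum_{\mu'<\mu}a_{\mu\mu'}\,\partial_v^2\partial_m^{\mu'}U+\partial_m^\mu(RU)+\partial_m^\mu F,
\]
where the $a_{\mu\mu'}$ are constant on each side. By \eqref{loss}, the last two terms lie in $O_{-1}(\gamma'-2)$. In case (a), the affine parts contribute bounded functions, which also lie in this class since $\gamma'<2$.

Now argue by induction on $|\mu|$. The sum lies in $O_{-1}(\gamma'-2)$ because $\partial_v^2$ annihilates $1$ and $v$. Lemma \ref{lem:model} then gives the conclusion for $\mu$ with exponent $\gamma'$. In case (a), a polynomial of weighted degree less than $\frac32$ is affine in $v$. In case (c), the polynomial has weighted degree less than $\gamma'$ and lies in $O_1(\gamma')$ on $\{y<0\}$, so it vanishes.
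\end{proof}

\begin{lemma}\label{lem:exp}
{\rm(a)} In the interior case, let $B$ be a small ball centered at $x_0$. Suppose that $Pu=\rho(y)f$ in $B$, where $f$ is piecewise smooth and $\rho\in L^6(\RR)$. Then, for $z$ near $x_0$, $u$ is smooth in $m$ with values in $L^2_yH^1_v$. For each such $m$ and each $\mu$ there are numbers $c_\mu,d_\mu$ with
\begin{equation}\label{exp}
\partial_m^\mu u-c_\mu-d_\mu v\in O_1(\tfrac32),\qquad |c_\mu|+|d_\mu|\leq C\big(\|u\|_{L^2(B\times\SS)}+\|\rho\|_{L^6}\big).
\end{equation}
The constant $C$ is independent of $u$ and $\rho$.

{\rm(b)} In the boundary case, $u_g$ is smooth in $m$ with values in $L^2_yH^1_v$, and $\partial_m^\mu(u_g-\tilde g)\in O_1(\gamma_0)$ for all $\mu$.
\end{lemma}

\begin{proof}
Let $\chi_0=1$ near $x_0$, with small support, and set
\[
\Phi_t(z,y)=\big(z+\chi_0\,(t'+z_1(0,t'')),\,y\big),\qquad t=(t',t'')\in\RR^{n-1}\times\RR^{n-2}.
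\]
Since $\Phi_t$ preserves $y$, the smoothness hypotheses of Lemma \ref{lem:def} hold for the localized equation \eqref{loc}. Where $\chi_0=1$, the lift is
\[
(y,v,z,p)\mapsto\big(y,\,v,\,z+t'+z_1(0,t''),\,p+t''\big).
\]
Derivatives in $t$ at $0$ therefore generate all the derivatives $\partial_m^\mu$. Hence $\partial_m^\mu u$ and $\partial_v\partial_m^\mu u$ are locally in $L^2$, with norms bounded as in \eqref{exp}. Sobolev embedding in $m$ gives the first assertion, and \eqref{chart} holds for each fixed $m$.

We have $\|\rho(r^3\cdot)\|_{L^2(I)}\leq Cr^{-1/2}\|\rho\|_{L^6}$. So the source and its $m$-derivatives lie in $O_{-1}(-\frac12)$, and Lemma \ref{lem:boot}(a) gives \eqref{exp}. For (b), apply the same argument and Lemma \ref{lem:boot}(b) to $u_g-\tilde g$. This function has zero incoming trace, and its source is smooth near $x_0$.
\end{proof}

Set $\eta=\frac12$ in the interior case and $\eta=\gamma_0$ in the boundary case, and let $b_0=b(0,0,m)$. By Lemma \ref{lem:exp} and \eqref{loss}, for each $m$ there are unique numbers $h$, $\dot h$ and $e_0$ such that
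\begin{equation}\label{hdef}
bu-b_0h,\quad \cT u-b_0\dot h,\quad \cD u-e_0\ \in\ O_{-1}(\eta).
\end{equation}
The numbers $h$ and $\dot h$ depend linearly on $u$, and in the interior case they obey the bound in \eqref{exp}. They do not change if $y$ is replaced by $-y$. If $u$ is smooth, they are the values of $u$ and $Tu$ at the grazing point $m$. In the boundary case, they are the values of $g$ and $Tg$ there.

\subsection{The compatibility relation}

\begin{prop}\label{prop:rel}
Consider two media and solutions of $P_iu_i=0$, $i=1,2$. In the interior case, assume that $u_1=u_2$ for $y<0$ near $x_0$. In the boundary case, assume that $u_1$ and $u_2$ come from the same illumination and have the same outgoing trace near $x_0$. Suppose that, for some integer $k\geq0$, near $x_0$ and for $y>0$,
\[
\frac1{\sigma_2}-\frac1{\sigma_1}=\alpha(z)y^k+O(y^{k+1}),\qquad
\frac{\lambda_2}{\sigma_2}-\frac{\lambda_1}{\sigma_1}=\beta(z)y^k+O(y^{k+1}).
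\]
Then the numbers $h,\dot h$ of $u_1$ satisfy $\alpha\dot h+\beta h=0$ at all grazing points near $x_0$, in every chart.
\end{prop}

\begin{proof}
Fix $m$. The differences $\sigma_2-\sigma_1$ and $\lambda_2-\lambda_1$ are $O(y^k)$ for $y>0$, and so are their $z$-derivatives.

\smallskip
\noindent{\em 1) The difference of the solutions.}
Let $w=u_2-u_1$, extended by zero to $y<0$ in the boundary case, where we also extend the coefficients smoothly. In both cases, across $y=0$,
\[
P_2w=\mathbf 1_{y>0}\big((\sigma_2-\sigma_1)\Delta_\theta u_1-(\lambda_2-\lambda_1)u_1\big).
\]
By Lemma \ref{lem:exp}, the right-hand side and its $m$-derivatives lie in $O_{-1}(3k+\iota+\eta-2)$. Lemma \ref{lem:boot}(c) gives $\partial_m^\mu w\in O_1(3k+\iota+\eta)$. By \eqref{loss},
\begin{equation}\label{w}
bw,\ \cT w,\ \cD w\ \in\ O_{-1}(3k+\eta).
\end{equation}

\smallskip
\noindent{\em 2) An adjoint solution.}
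Take $0\leq\psi\in C_c^\infty(1,2)$, $\psi\not\equiv0$. For $Y\geq0$, define $\phi(Y,v)$ by its Fourier transform in $v$,
\[
\hat\phi(Y,\xi)=\int\psi(\kappa)\,e^{-\kappa Y+i\xi^3/(3\kappa)}\,d\kappa .
\]
This is a superposition of the classical modes $e^{-\kappa Y}\operatorname{Ai}(\kappa^{1/3}v)$. Since $i\partial_\xi\partial_Y\hat\phi=\xi^2\hat\phi$, we have $v\partial_Y\phi+\partial_v^2\phi=0$. Integration by parts in $\kappa$ shows that $\phi$ is a Schwartz function on $\{Y\geq0\}$. Moreover,
\begin{equation}\label{pos}
\int_\RR\phi(Y,v)\,dv=\int\psi(\kappa)e^{-\kappa Y}d\kappa>0 .
\end{equation}

For $i=1,2$, introduce the optical depth and the test function
\[
Y_i(y)=A\int_0^y\sigma_i(z,s)\,ds,\qquad \phi_i(y,v)=\chi(y,v)\,\phi\big(Y_i(y)/r^3,\,v/r\big),
\]
where $\chi$ is a fixed cutoff equal to $1$ near the origin. Where $\chi=1$ we have $v\partial_y\phi_i+A\sigma_i\partial_v^2\phi_i=0$. Multiply \eqref{chart} by $\phi_i$ and integrate over $y>0$. We obtain
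\[
\big\langle\cT u_i+\lambda_ibu_i-\sigma_i\cD u_i,\ \phi_i\big\rangle=\big\langle vu_i|_{y=0},\ \phi_i|_{y=0}\big\rangle+O(r^\infty).
\]
The trace makes sense because $v\partial_yu_i\in L^2_yH^{-1}_v$. It is the same for $i=1,2$, and so is $\phi_i|_{y=0}$. The two left-hand sides therefore differ by $O(r^\infty)$.

\smallskip
\noindent{\em 3) The leading term.}
We use the following bound. Suppose that $G\in O_{-1}(\gamma)$, that $\Psi$ is supported in $\operatorname{supp}\chi$, and that
\begin{equation}\label{Psi}
|\Psi|+r|\partial_v\Psi|\leq C_J\,r^{\nu}\big(1+y/r^3+|v|/r\big)^{-J}\qquad\text{for all }J .
\end{equation}
Then $\langle G,\Psi\rangle=O(r^{\gamma+\nu+4})$. To see this, split $\Psi$ by a dyadic partition of unity in $y^{1/3}+|v|$. The piece at scale $2^jr$ contributes at most $C(2^jr)^{\gamma+4}r^\nu2^{j(1-J)}$, and these bounds are summable for large $J$.

Let $(E,c_i,e)$ be one of the three triples
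\[
(\cT,\,1,\,b_0\dot h),\qquad (b,\,\lambda_i,\,b_0h),\qquad (\cD,\,\sigma_i,\,e_0).
\]
The function $c_2\phi_2$ satisfies \eqref{Psi} with $\nu=0$. Since $Y_2-Y_1=O(y^{k+1})$ and $c_2-c_1=O(y^k)$, the function $c_2\phi_2-c_1\phi_1$ satisfies it with $\nu=3k$. By \eqref{hdef} and \eqref{w},
\begin{align*}
\langle Eu_2,c_2\phi_2\rangle-\langle Eu_1,c_1\phi_1\rangle
&=\langle Ew,c_2\phi_2\rangle+\langle Eu_1,c_2\phi_2-c_1\phi_1\rangle\\
&=e\iint(c_2\phi_2-c_1\phi_1)\,dy\,dv+O(r^{3k+4+\eta}).
\end{align*}
In the $i$-th integral, change variables to $Y=Y_i(y)$, with inverse $y_i(Y)$. The factor $c_i\,dy$ becomes $A^{-1}(c_i/\sigma_i)(z,y_i(Y))\,dY$. Since $y_2-y_1=O(Y^{k+1})$,
\[
\frac{c_2}{\sigma_2}\big(z,y_2(Y)\big)-\frac{c_1}{\sigma_1}\big(z,y_1(Y)\big)=\zeta\,\Big(\frac{Y}{A\sigma_1(z,0^+)}\Big)^k+O(Y^{k+1}),
\]
where $\zeta=\alpha,\ \beta,\ 0$ for the three triples, in that order. Combining the three contributions with Step 2 gives
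\[
r^{3k+4}\,\frac{b_0(\alpha\dot h+\beta h)}{A\,(A\sigma_1(z,0^+))^k}\int_0^\infty\!\!\int_\RR Y^k\phi\,dv\,dY=O(r^{3k+4+\eta}).
\]
The integral is positive by \eqref{pos}. Letting $r\to0$ completes the proof.
\end{proof}

\section{Generic illuminations}\label{sec:generic}

We now fix a piecewise analytic medium and show that almost every experiment violates the relation of Proposition \ref{prop:rel} on all hypersurfaces at once.

\begin{definition}\label{def:nd}
A finite family of solutions in $\Omega$ is {\em degenerate} if there exist
\begin{itemize}
\item a nonempty piece $S$ of smooth hypersurface, contained either in $\cS$ or in the set of regular points of $\Omega$, and
\item a nowhere vanishing pair $(\alpha,\beta)$ of functions on $S$,
\end{itemize}
such that $\alpha\dot h+\beta h=0$ for every member of the family, at every grazing point over $S$ and in every chart. Otherwise it is {\em nondegenerate}.
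\end{definition}

\begin{lemma}\label{lem:ind}
Let $x_0\in S$ be as in the interior case. Let $\theta_1,\dots,\theta_K$ be distinct directions tangent to $S$ at $x_0$, each lying in a chart built on the same function $y$. Then the $2K$ functionals
\[
g\mapsto h(x_0,\theta_l),\qquad g\mapsto\dot h(x_0,\theta_l),\qquad 1\leq l\leq K,
\]
evaluated on $u_g$, are linearly independent on $\operatorname{span}\{g_j\}_{j\geq1}$.
\end{lemma}

\begin{proof}
Let $\ell(u)=\sum_l\big(s_lh(x_0,\theta_l)+s_l'\dot h(x_0,\theta_l)\big)$ vanish on every $u_{g_j}$. By \eqref{exp}, for every small ball $B$ centered at $x_0$, $\ell$ is continuous for the $L^2(B\times\SS)$ norm on solutions of $Pu=0$ in $B$. By Lemma \ref{lem:runge}, $\ell(P^{-1}f)=0$ whenever $f\in L^2(Q)$ vanishes near $\{x_0\}\times\SS$.

Let $\varphi$ be smooth and supported near $\{x_0\}\times\SS$. Then $f=P\varphi$ is piecewise smooth. With $\rho_\delta=\mathbf 1_{|y|<\delta}$, we have
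\[
\varphi=P^{-1}(\rho_\delta f)+P^{-1}\big((1-\rho_\delta)f\big).
\]
The functional $\ell$ vanishes on the second term. On the first term it is $O(\delta^{1/6})$, by \eqref{exp} and Lemma \ref{lem:wp}. Hence
\[
0=\ell(\varphi)=\sum_l\big(s_l\,\varphi(x_0,\theta_l)+s_l'\,T\varphi(x_0,\theta_l)\big).
\]
As $\varphi$ is arbitrary, all $s_l$ and $s_l'$ vanish.
\end{proof}

\begin{prop}\label{prop:gen}
The solutions generated by almost every experiment form a nondegenerate family.
\end{prop}

\begin{proof}
Let $\omega$ denote all the random variables of the experiment. The solutions depend on $\omega$ affinely, and continuously for the product topology.

\smallskip
\noindent{\em 1) Hypersurfaces of regular points.}
Consider the $2n$-dimensional manifold of parameters $\xi=(x,\nu,(\alpha,\beta))$, where $x\in\Omega$ is regular, $\nu\in\SS$ and $\alpha^2+\beta^2=1$. Locally in $\nu$, choose distinct directions $\theta_l(\nu)\perp\nu$ depending smoothly on $\nu$. Take $2n$ of them if $n\geq3$, and both of them if $n=2$. Let $F(\xi,\omega)\in\RR^{2n}$ list the numbers
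\[
(\alpha Tu+\beta u)\big(x,\theta_l(\nu)\big)
\]
for all $l$ and all solutions $u$ of the experiment. This map is smooth in $\xi$ by Proposition \ref{prop:an}.

Fix $\xi_0$, and apply Lemma \ref{lem:ind} to the hyperplane through $x$ with normal $\nu$. We can split $\omega=(\omega',\omega'')$, with $\omega'\in\RR^{2n}$, so that $\partial F/\partial\omega'$ is invertible near $\xi_0$. There the equation $F=0$ reads $\omega'=\Psi(\xi;\omega'')$. By Sard's theorem, for each $\omega''$ and almost every $\omega'$, zero is a regular value of $F(\cdot,\omega)$ on a compact neighborhood of $\xi_0$. The set of $\omega$ for which this fails is closed, so it is null by Fubini's theorem.

Countably many such neighborhoods cover the manifold. Almost surely, then, $F(\cdot,\omega)$ has only countably many zeros. A piece of hypersurface as in Definition \ref{def:nd} would provide uncountably many.

\smallskip
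\noindent{\em 2) Pieces of the interface.}
Choose a countable dense subset of $\cS$, and a chart at each of its points $x$. Form a $2\times2$ matrix with rows $(\dot h,h)$ as follows. If $n\geq3$, the rows correspond to two distinct grazing directions at $x$. If $n=2$, they correspond to the two illuminations at one grazing direction.

By Lemma \ref{lem:ind}, after conditioning on all but four suitable variables, the four entries are an invertible affine function of those four. So the determinant is almost surely nonzero, simultaneously at all the chosen points. Every nonempty piece of $\cS$ contains such a point, and there the relation forces $\alpha=\beta=0$.
\end{proof}

\section{Determination of the medium}\label{sec:proofs}

We first show that equality of the media and of the solutions propagates from any open set to all of $\Omega$. We then obtain such an open set from each type of measurement. Throughout this section both media are piecewise analytic, with exceptional sets $N_i$ and interfaces $\cS_i$.

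\subsection{Continuation across interfaces}

\begin{lemma}\label{lem:pos}
Let $u\geq0$, $u\not\equiv0$, solve \eqref{FP} in $\Omega$ for a piecewise analytic medium. Then $u$ has a positive essential infimum near every point of $Q$. In particular $h>0$ in the interior case.
\end{lemma}

\begin{proof}
Fix a point of $Q$ and use the beam coordinates of \cite[\S2.2]{BP1} there, with $t$ the spatial coordinate along its direction. For large $C$, the function $f=e^{Ct}u$ is a nonnegative supersolution of
\[
(\partial_t+V\cdot\nabla_X)f=\nabla_V\cdot(\mathsf A\nabla_Vf)+\mathsf B\cdot\nabla_Vf,
\]
with $\mathsf A$ uniformly elliptic and $\mathsf A,\mathsf B$ bounded. The weak Harnack inequality \cite[Theorem 1.1]{GI} states that $\|f\|_{L^q(Q_-)}\leq C\operatorname{ess\,inf}_{Q_+}f$, for some $q>0$ and suitable kinetic cylinders $Q_\pm$. By scaling and translation, we may take $Q_+$ to be a small neighborhood of the given point. If the infimum were zero, $u$ would vanish on $Q_-$, contrary to Corollary \ref{cor:ucp}. The bound on $h$ follows from \eqref{exp} and the continuity in $m$.
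\end{proof}

\begin{prop}\label{prop:cont}
Let $u_1^j$ and $u_2^j$ be finitely many solutions in $\Omega$ for the first and second medium. Assume one of the following:
\begin{itemize}
\item[(a)] the family $(u_1^j)$ is nondegenerate;
\item[(b)] $\sigma_1=\sigma_2$, and $u_1^1\geq0$, $u_1^1\not\equiv0$.
\end{itemize}
Suppose that the media agree, and that $u_1^j=u_2^j$ for all $j$ and $\theta$, on some nonempty open subset of $\Omega$. Then the same holds almost everywhere in $\Omega$.
\end{prop}

\begin{proof}
The set $D=\Omega\setminus(N_1\cup N_2)$ is connected. Let $Z$ be the set of points of $D$ near which the media and the solutions agree almost everywhere. It is open and nonempty, and we show that it is closed in $D$. Let $x_0\in\bar Z\cap D$.

\smallskip
\noindent{\em 1) The point is regular for both media.}
Then $x_0\in Z$ by Proposition \ref{prop:an}.

\smallskip
\noindent{\em 2) Only one hypersurface passes through the point.}
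Suppose that $x_0$ lies on just one of the interfaces, or that $\cS_1$ and $\cS_2$ coincide near $x_0$. Call this hypersurface $S$. By Step 1, $Z$ contains one side of $S$ near $x_0$, say $\{y<0\}$.

On the other side, $1/\sigma_2-1/\sigma_1$ and $\lambda_2/\sigma_2-\lambda_1/\sigma_1$ are restrictions of functions analytic near $x_0$. Suppose that they are not both identically zero. Then they do not both vanish to infinite order at $x_0$. So the hypotheses of Proposition \ref{prop:rel} hold for some $k$, with $(\alpha,\beta)\neq0$ on a piece of $S$ as close to $x_0$ as we wish. A different choice of $y$ only multiplies $(\alpha,\beta)$ by a nonzero factor.

In case (a), Proposition \ref{prop:rel} contradicts nondegeneracy. In case (b), $\alpha=0$, so $\beta h=0$, which contradicts Lemma \ref{lem:pos}. Hence the media agree near $x_0$. The differences $u_2^j-u_1^j$ then solve \eqref{FP} near $x_0$ and vanish for $y<0$. By Corollary \ref{cor:ucp}, $x_0\in Z$.

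\smallskip
\noindent{\em 3) The remaining case.}
Now $x_0\in\cS_1\cap\cS_2$, and the two interfaces differ in every neighborhood of $x_0$. Take a small neighborhood $U\subset D$ that $\cS_1$ divides into two connected sides. By Steps 1 and 2, $Z$ is relatively closed in $D\setminus(\cS_1\cap\cS_2)$. So $Z$ contains every side that it meets, and it meets at least one.

There is a point of $\cS_1\setminus\cS_2$ in $U$, since otherwise the two hypersurfaces would coincide near $x_0$. This point lies in $\bar Z$, hence in $Z$. Thus $Z$ meets both sides and contains both, and $x_0\in Z$.
\end{proof}

\subsection{Boundary measurements}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:gen}, we may assume that the solutions of the experiment in the first medium are nondegenerate. This condition does not involve the second medium.

The set where $g_0\neq0$ and $\nabla g_0\neq0$ is a nonempty open subset of $\Sigma$. Choose a point $x_0$ in it, outside $N_1\cup N_2$. Since $\Gamma_s\Subset\Gamma_-$, we have $g=g_0$ near the grazing set. If the media differ near $x_0$, analyticity provides $k$ and $(\alpha,\beta)\not\equiv0$ as in the boundary case of Proposition \ref{prop:rel}. That proposition gives
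\[
\alpha\,\theta\cdot\nabla g_0+\beta g_0=0\qquad\text{for all $\theta$ tangent to }\partial\Omega,
\]
near $x_0$. Using $\pm\theta$ we find $\beta=0$, and then $\alpha=0$, a contradiction.

So the media agree near $x_0$. For each illumination, the difference of the two solutions solves \eqref{FP} near $x_0$ and has zero trace there. It vanishes near $x_0$ by Corollary \ref{cor:ucp}(ii). Proposition \ref{prop:cont}(a) concludes the proof.
\end{proof}

\subsection{Off-axis measurements}

\begin{proof}[Proof of Theorem \ref{thm:offaxis}]
In case (a), almost surely the solutions $u_1$ are nondegenerate and not identically zero, and they are nonnegative by Lemma \ref{lem:wp}. In case (b), $u_1$ is nonnegative and nonzero by assumption.

The detector lies over an open set, which contains a ball $B$ of points that are regular for both media. By Proposition \ref{prop:an}, $u_1=u_2$ on $B\times\SS$. Subtracting the two equations gives
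\[
(\sigma_2-\sigma_1)\Delta_\theta u_1=(\lambda_2-\lambda_1)u_1\qquad\text{on }B\times\SS .
\]
Integrating over $\SS$ and using Lemma \ref{lem:pos}, we find $\lambda_1=\lambda_2$ in $B$. Suppose that $\sigma_1\neq\sigma_2$ on an open subset of $B$. There $\Delta_\theta u_1=0$, so $u_1$ is independent of $\theta$. The equation becomes $\theta\cdot\nabla u_1+\lambda_1u_1=0$ for all $\theta$, which forces $u_1=0$ there and contradicts Lemma \ref{lem:pos}. Hence the media agree in $B$, and Proposition \ref{prop:cont} applies.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:model}}\label{app}

We use the standard iteration by polynomial approximation, as in \cite{Ca}. The change of variable $y\mapsto ay$ is bi-Lipschitz and commutes with the dilations, so we may assume that $L=v\partial_y-\partial_v^2$. After a dilation, $U$ is defined on $I\times I$. Let $K_r=\{|y|<r^3,\ |v|<r\}$, or its half $\{y>0\}$ in case (ii). Let $\|U\|_r$ be the $L^2_yH^1_v(K_1)$ norm of $U(r^3\cdot,r\cdot)$, and let $M$ be the constant in the bound $LU\in O_{-1}(\gamma-2)$.

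\smallskip
\noindent{\em 1) The inhomogeneous equation.}
Apply Lions' theorem in $L^2_yH^1_{0,v}(K_1)$, with test functions that vanish near $v=\pm1$ and on the outgoing boundary. Coercivity follows from Poincar\'e's inequality in $v$. After rescaling, for each $r\leq1$ we obtain $W$ with
\[
LW=LU\ \text{ in }K_r,\qquad \|W\|_r\leq CMr^\gamma .
\]
In case (ii), $W$ also vanishes on $\{y=0,\ v>0\}$.

\smallskip
\noindent{\em 2) The homogeneous equation.}
Let $LH=0$ in $K_r$, with zero incoming trace at $y=0$ in case (ii). We claim that there is a polynomial $\pi_H$ of weighted degree less than $\gamma$, with $L\pi_H=0$, such that
\begin{equation}\label{decay}
\|\pi_H\|_r\leq C\|H\|_r,\qquad \|H-\pi_H\|_{\vartheta r}\leq C\vartheta^{\gamma'}\|H\|_r\quad\text{for }0<\vartheta\leq\tfrac14,
\end{equation}
where $\gamma'>\gamma$. By scaling, take $r=1$.

In case (i), $H$ is smooth by H\"ormander's theorem \cite{H}, since $\partial_v$ and $[\partial_v,v\partial_y]=\partial_y$ span the plane. By the closed graph theorem, its derivatives on $K_{1/2}$ are bounded by $C\|H\|_1$. Let $\pi_H$ be the sum of the terms of its Taylor series of weighted degree less than $\gamma$. It satisfies $L\pi_H=0$ because $L$ is homogeneous. Then \eqref{decay} holds with $\gamma'$ the least nonnegative integer above $\gamma$.

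In case (ii), we use the H\"older estimate up to the boundary of Silvestre \cite{Si} and Zhu \cite{Z}. For time-independent solutions in one dimension with zero influx, it gives a universal $\gamma'\in(0,1]$ such that
\[
|H(y,v)|\leq C\big(y^{1/3}+|v|\big)^{\gamma'}\|H\|_{L^2(K_1)}\qquad\text{in }K_{1/2}.
\]
Caccioppoli's inequality, whose boundary term has a favorable sign as in Lemma \ref{lem:wp}, gives the corresponding bound for $\partial_vH$ in $L^2$. So \eqref{decay} holds with $\pi_H=0$, and we set $\gamma_0=\gamma'/2$.

\smallskip
\noindent{\em 3) Iteration.}
Let $r_j=\vartheta^j$ and $\pi_0=0$. Given $\pi_j$ with $L\pi_j=0$, take $W$ from Step 1 with $r=r_j$, apply \eqref{decay} to $H=U-\pi_j-W$, and set $\pi_{j+1}=\pi_j+\pi_H$. The numbers $\varepsilon_j=r_j^{-\gamma}\|U-\pi_j\|_{r_j}$ satisfy
\[
\varepsilon_{j+1}\leq C\vartheta^{\gamma'-\gamma}\varepsilon_j+C_\vartheta M .
\]
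Fix $\vartheta$ so that $C\vartheta^{\gamma'-\gamma}\leq\frac12$. Then $\varepsilon_j\leq C(\|U\|_1+M)$ for all $j$. The coefficients of weighted degree $d<\gamma$ in $\pi_{j+1}-\pi_j$ are at most $C(\|U\|_1+M)r_j^{\gamma-d}$. Hence $\pi_j$ converges to a polynomial $\pi$, and $\|U-\pi\|_r\leq C(\|U\|_1+M)r^\gamma$ for all $r\leq1$. \qed

\end{document}
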